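\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\d{{\mathrm{d}}}
\def\O{{\mathcal{O}}}
\def\eps{\epsilon}
\DeclareMathOperator{\erf}{erf}
\newcommand{\head}[1]{\bigskip\noindent{\bf --- #1:}}
\numberwithin{equation}{section}
\title{Sharp limits on the thermality of the Hawking flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over which frequencies is the flux from an evaporating black hole Planckian, and for how long can it pass for equilibrium radiation? The usual adiabatic argument covers times shorter than $1/\sqrt{\dot\kappa}$, and this has been read as an infrared cutoff at frequency $\sqrt{\dot\kappa}$. Working in the same ray-tracing model (prescribed geometry, no back-scattering), we show that neither scale is the true limit, and we find the true limits. We prove matching upper and lower bounds on the relative error of the Planck law. They show that it holds, at the instantaneous Hawking temperature, precisely when $\dot\kappa/\kappa\ll\omega\ll\kappa^3/\dot\kappa$. We then treat the full quantum state collected during a time $L$, in any chiral conformal field theory of central charge $c$. In the adiabatic limit its trace distance from the nearest Gibbs state is $\erf\sqrt{c\dot\kappa^2L^3/(1152\kappa)}$, uniformly in $L$. For a Schwarzschild black hole, in Planck units, the infrared edge moves from $m^{-2}$ down to $m^{-3}$, and the duration of thermality from $m^2$ up to $m^{7/3}$. Both exponents are optimal.
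\end{abstract}

\section{Introduction}

Hawking's derivation of black hole radiance~\cite{hawking} rests on an exponential relation between the affine parameters of past and future null infinity. Evaporation makes the $e$-folding rate $\kappa$ drift. Barcel\'o, Liberati, Sonego, and Visser~\cite{blsv1,blsv2} showed that a single exponential remains a good approximation for times $\Delta u\ll1/\sqrt{|\dot\kappa|}$. From this, and from a phase space bound, Visser~\cite{visser} concluded that the flux can be approximately Planckian only for
\begin{equation}
\sqrt{|\dot\kappa|}\lesssim\omega\le\frac{m^2-m_{\rm extremal}^2}{2m}.
\label{old}
\end{equation}
He also stressed that a Planck-shaped spectrum does not fix the correlations between quanta. There are thus two separate questions, and we answer both within the ray-tracing model from which the lower limit in (\ref{old}) was obtained.
\begin{itemize}
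\item
\emph{Where is the spectrum Planckian?} The least relative error with which a wave packet of frequency $\omega$ can reproduce the Planck law is, up to constant factors,
\begin{equation}
\Delta(\omega)=\left(\frac{\dot\kappa}{\kappa\omega}\right)^2+\frac{\dot\kappa}{\kappa^2}+\frac{\dot\kappa\,\omega}{\kappa^3}.
\label{Delta}
\end{equation}
This is Theorem 1. At the proposed cutoff $\omega=\sqrt{\dot\kappa}$ the error is of the same small order as at the Planck peak.
\item
\emph{For how long is the state thermal?} The radiation collected during a time $L$ is indistinguishable from a Gibbs state, by any measurement, if and only if
\begin{equation}
L\ll L_*=\left(\frac{1152\,\kappa}{c\,\dot\kappa^2}\right)^{1/3}.
\label{Lstar}
\end{equation}
Here $c$ is the central charge, equal to $1$ for one scalar channel. Theorem 2 gives the exact shape of the crossover.
\end{itemize}

Much is already known about detectors with slowly varying acceleration or peeling rate. Kothawala and Padmanabhan~\cite{kp} computed a first-order correction and pointed to $\dot\kappa/\kappa$ as a natural low-frequency scale. Barbado and Visser~\cite{bv}, and Smerlak and Singh~\cite{ss}, developed adiabatic expansions to all orders. Loss of relative accuracy at high frequency was noted in~\cite{om,bv,as}; see~\cite{jerk} for a recent first-order treatment. Dilho Alves~\cite{alves} has obtained additive error bounds for detectors on four-dimensional Vaidya backgrounds, a setting we do not treat. What Theorem 1 adds is a proved \emph{relative} bound, uniform in frequency up to both edges, together with a matching lower bound valid for every packet. We know of no earlier counterpart to Theorem 2. Its proof uses the relative entropy formula of Hollands~\cite{hollands} and Panebianco~\cite{pan}, and the recovery theorem of Faulkner, Hollands, Swingle, and Wang~\cite{fhsw}.

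As in the adiabaticity argument of~\cite{visser}, greybody factors and the recoil from individual emissions are regarded as separate effects. They are not included here.

\section{Spectrum of the evaporating flux}

\head{The model}
Let a null ray that reaches future null infinity at time $u$ have left past null infinity at time $U=p(u)$, and put $\kappa(u)=-\ddot p/\dot p$. Take a massless scalar in the incoming vacuum and neglect back-scattering. In each channel the outgoing field $J=\partial_u\phi$ has two-point function
\begin{equation}
W(u,v)=\langle J(u)J(v)\rangle=-\frac1{4\pi}\,\frac{\dot p(u)\,\dot p(v)}{[p(u)-p(v)-i0]^2}.
\label{W}
\end{equation}
If $\kappa$ has a constant value $\theta$, this is the Gibbs correlator at temperature $\theta/2\pi$. With $s=u-v$ it reads
\begin{equation}
W_\theta(s)=-\frac{\theta^2}{16\pi\sinh^2[\theta(s-i0)/2]}
=\frac1{4\pi}\int_{-\infty}^\infty P(\theta,k)\,e^{iks}\,\d k,
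\qquad
P(\theta,k)=\frac{k}{e^{2\pi k/\theta}-1}.
\label{Wth}
\end{equation}
We write $B(k)=P(1,k)$, so that $P(\theta,k)=\theta B(k/\theta)$. The function $B$ is positive and convex, and $\ln B$ has bounded first and second derivatives on the real line.

\head{Slow evolution}
Observations are centred on $u=0$, where $\kappa$ and $\dot\kappa$ take the values $\kappa_*$ and $\dot\kappa_*$. Put $\eps=\dot\kappa_*/\kappa_*^2$. From now on we use units with $\kappa_*=1$ unless stated otherwise, and assume
\begin{equation}
\kappa(u)=K(\eps u),\qquad K(0)=K'(0)=1.
\label{slow}
\end{equation}
Here $K$ is a fixed positive function, real analytic on a closed interval $[-r',r']$. We fix $0<r<r'$ and observe within $|u|\le r/\eps$. Nothing is assumed about $|u|>r'/\eps$, so it is immaterial whether an event horizon ever forms.

Throughout, $\eps$ is sufficiently small. The positive constants $C$ and $\gamma$ may change from line to line. They and the constants in $\O(\cdot)$ never depend on $\eps$, on the frequency, or on the duration of the observation.

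\head{Wave packets}
A packet is a smooth complex function $f$, supported in $|u|\le r/\eps$, with $\int|f|^2\d u=1$. With $\hat f(k)=\int fe^{-iku}\d u$, its frequency $\omega>0$ and its bandwidth are the mean and standard deviation of the probability measure $|\hat f|^2\d k/2\pi$. The operator $a_f=\sqrt{2/\omega}\int fJ\,\d u$ satisfies $[a_f,a_f^\dagger]=1$, and the occupation number is
\begin{equation}
N_f=\langle a_f^\dagger a_f\rangle=\frac2\omega\iint\overline{f(u)}\,f(v)\,W(u,v)\,\d u\,\d v.
\label{N}
\end{equation}
Call $f$ \emph{admissible} if it is centred on the time of observation, $\int u|f|^2\d u=0$, and its bandwidth is at most $\omega$. (Any other fixed fractional bandwidth changes only the constants below.) Define
\begin{equation}
E(\omega)=\inf_f\left|\frac{N_f}{n(\omega)}-1\right|,\qquad n(\omega)=\frac1{e^{2\pi\omega}-1}.
\end{equation}
The infimum is over admissible packets of frequency $\omega$, and is $+\infty$ if there are none. An exactly thermal flux of unlimited duration has $E=0$ at every frequency. In the present units (\ref{Delta}) reads $\Delta(\omega)=\eps^2/\omega^2+\eps(1+\omega)$.

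\head{Theorem 1}
\emph{Suppose that $K'>0$ and $K''>0$ on $[-r,r]$. Then every admissible packet, of any frequency $\omega>0$, obeys}
\begin{equation}
N_f\ge\big[1+\gamma\Delta(\omega)\big]\,n(\omega).
\label{T1a}
\end{equation}
\emph{Moreover, whenever $\Delta(\omega)\le\gamma$,}
\begin{equation}
\gamma\,\Delta(\omega)\le E(\omega)\le C\,\Delta(\omega).
\label{T1b}
\end{equation}
\emph{Hence, restoring units, $E(\omega)\to0$ as $\eps\to0$ if and only if}
\begin{equation}
\frac{\dot\kappa_*}{\kappa_*}\ll\omega\ll\frac{\kappa_*^3}{\dot\kappa_*}.
\label{window}
\end{equation}

\bigskip\noindent
The upper bound is attained by ordinary Gaussian packets, and does not need the sign conditions on $K'$ and $K''$. The proof occupies sections \ref{S:clock} and \ref{S:local}.

\section{The Schwarzschild case}

Use Planck units in this section. As in~\cite{visser}, take $\kappa=1/(4m)$ and $\dot m=-\alpha/m^2$ with $\alpha$ constant. Then (\ref{slow}) holds exactly, with
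\begin{equation}
K(x)=(1-3x)^{-1/3},\qquad\eps=\frac{4\alpha}{m^2},
\end{equation}
where $m$ is the mass at the time of observation. Since $K'=K^4$ and $K''=4K^7$, all hypotheses hold for any $r<1/3$. The observation may therefore extend over any fixed fraction, less than one, of the remaining lifetime. We find
\begin{equation}
\Delta(\omega)=\frac{\alpha^2}{m^6\omega^2}+\frac{4\alpha}{m^2}+\frac{16\alpha\,\omega}{m},
\end{equation}
and the Planckian window is
\begin{equation}
\frac{\alpha}{m^3}\ll\omega\ll\frac{m}{16\alpha}.
\end{equation}
The infrared edge is of the order of the inverse lifetime. It lies below the edge $\sqrt{\dot\kappa}=\sqrt\alpha/(2m^2)$ of (\ref{old}) by a factor of order $m/m_P$. The scale $\sqrt{\dot\kappa}$ keeps a weaker meaning: it is where the error starts to rise from its floor of order $m_P^2/m^2$.

The ultraviolet edge has the same scaling as the phase space bound $\omega\le m/2$, although energy conservation was not imposed on individual quanta. It measures the effect of the drift of $\kappa$ alone. The recoil factor $e^{4\pi\omega^2}$ of Parikh and Wilczek~\cite{pw}, which lies outside the model, already matters at $\omega\sim m_P$.

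\section{A thermal clock on future null infinity}
\label{S:clock}

The vacuum on a half-line is exactly thermal in the logarithm of the distance to the endpoint~\cite{unruh}. So set $u_1=r'/\eps$ and define
\begin{equation}
\tau(u)=-\ln\frac{p(u_1)-p(u)}{p(u_1)-p(0)},\qquad\lambda(u)=\dot\tau(u)>0.
\end{equation}
Substitution in (\ref{W}) gives, without approximation,
\begin{equation}
W(u,v)=\lambda(u)\,\lambda(v)\,W_1\big(\tau(u)-\tau(v)\big).
\label{clock}
\end{equation}
The exponential approximation asks that $\tau(u)-u$ stay small, which fails at $|u|\sim\eps^{-1/2}$. But (\ref{clock}) involves only differences of $\tau$, and decays exponentially when these are large. What matters is therefore the rate $\lambda$ of the clock.

We claim that for each fixed $H$, uniformly in the rectangle $|{\rm Re}\,u|\le r/\eps$, $|{\rm Im}\,u|\le H$, the function $\lambda$ is analytic and
\begin{equation}
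\lambda=\kappa+\frac{\dot\kappa}{\kappa}+\O(\eps^2),\qquad\frac{\d^j\lambda}{\d u^j}=\O(\eps^j)\quad\hbox{for each }j\ge1.
\label{lambda}
\end{equation}
Indeed, $\ell=1/\lambda$ solves the linear equation $\dot\ell=\kappa\ell-1$ with $\ell(u_1)=0$. Put
\begin{equation}
\ell_j=\sum_{i=0}^j(\kappa^{-1}\partial_u)^i\,\kappa^{-1}.
\end{equation}
The $i$th term is $\eps^i$ times a fixed analytic function of $\eps u$. Since $\kappa\ell_{j+1}=1+\dot\ell_j$, the remainder $w=\ell-\ell_j$ satisfies
\begin{equation}
\dot w=\kappa w-\kappa(\ell_{j+1}-\ell_j),\qquad w(u_1)=\O(1).
\label{rem}
\end{equation}
Integrating backwards from $u_1$, and using $\kappa\ge\gamma$, gives $w=\O(\eps^{j+1})+\O(e^{-\gamma/\eps})$ for real $|u|\le r/\eps$. Integrating (\ref{rem}) over a bounded distance in the imaginary direction preserves this bound. Differentiating (\ref{rem}) extends it to each derivative of $w$. Thus $\ell=\kappa^{-1}-\dot\kappa\kappa^{-3}+\O(\eps^2)$ and $\d^j\ell/\d u^j=\O(\eps^j)$. As $\ell$ is bounded away from zero, (\ref{lambda}) follows.

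\section{Local temperature and the Planck law}
\label{S:local}

\head{Lower bound}
Write $f(u)=F(\tau(u))$. Changing variables,
\begin{equation}
\int|\hat F|^2\,\frac{\d k}{2\pi}=\int\lambda|f|^2\,\d u\equiv\bar\lambda,
\qquad
\int k\,|\hat F|^2\,\frac{\d k}{2\pi}=-i\int\bar f\dot f\,\d u=\omega.
\end{equation}
By (\ref{N}), (\ref{clock}), (\ref{Wth}), and Jensen's inequality for $B$,
\begin{equation}
\omega N_f=\int B(k)\,|\hat F(k)|^2\,\frac{\d k}{2\pi}\ge\bar\lambda\,B(\omega/\bar\lambda)=P(\bar\lambda,\omega).
\end{equation}
From (\ref{lambda}) and $K',K''>0$ we have $\lambda(u)\ge1+\eps u+\gamma\eps^2u^2+\gamma\eps$. An admissible packet has $\int u|f|^2\d u=0$, and the uncertainty relation gives $\int u^2|f|^2\d u\ge1/(4\omega^2)$. Hence
\begin{equation}
\bar\lambda-1\ge\gamma\,(\eps+\eps^2/\omega^2).
\end{equation}
With $x=2\pi\omega/\theta$ one has $\theta\,\partial_\theta\ln P(\theta,\omega)=x/(1-e^{-x})\ge\max(1,x)$. Integrating from $\theta=1$ to $\theta=\bar\lambda\le C$ yields
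\begin{equation}
\ln\frac{N_f}{n(\omega)}\ge\gamma\,(1+\omega)(\bar\lambda-1)\ge\gamma\,\Delta(\omega).
\end{equation}
This proves (\ref{T1a}) and the left side of (\ref{T1b}).

\head{Upper bound}
Fix a real, even, smooth function $\chi$, supported in $[-r,r]$ and equal to $1$ on $[-r/2,r/2]$. Take
\begin{equation}
f(u)=\mathcal N\,\chi(\eps u)\,e^{-u^2/4\sigma^2}e^{i\omega u},
\qquad\sigma\ge1,\qquad\delta\equiv\eps\sigma(1+\omega)\le1.
\label{gauss}
\end{equation}
We shall show that
\begin{equation}
N_f/n(\omega)=1+\O(\sigma^{-2}+\delta^2).
\label{upper}
\end{equation}
This suffices. The packet is centred, has frequency $\omega$, and has bandwidth at most $C_0/\sigma$ for some constant $C_0$. The choice
\begin{equation}
\sigma=\frac{C_0}{\omega}+\frac1{\sqrt{\eps(1+\omega)}}
\end{equation}
therefore makes it admissible, with $\sigma^{-2}+\delta^2\le C\Delta(\omega)$. The conditions in (\ref{gauss}) hold once $\Delta$ is small enough. We prove (\ref{upper}) in three steps.

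\head{Removing the tails}
Put $u=t+s/2$ and $v=t-s/2$. Call a quantity \emph{negligible} if it is bounded by $C(1+\omega)^2e^{-\gamma/(\eps\sigma)^2}$. Since $1/(\eps\sigma)=(1+\omega)/\delta$, a negligible quantity is $\O(\delta^2B(\omega))$.

By Taylor's theorem and (\ref{lambda}), for real or complex $s$ with $u$ and $v$ in the rectangle of section \ref{S:clock},
\begin{equation}
z\equiv\tau(u)-\tau(v)=\lambda(t)\,s+\O(\eps^2|s|^3),
\qquad
\lambda(u)\lambda(v)=\lambda(t)^2+\O(\eps^2|s|^2).
\label{taylor}
\end{equation}
For real $s$ we also have $z/s\ge\gamma$. At fixed $t$, then, $W$ is $-1/[4\pi(s-i0)^2]$ plus a function bounded by $C/(1+s^2)$. Its action on a test function of $s$ is bounded by the supremum of that function and of its first two derivatives. For the $s$-dependent factors of $\overline{f(u)}f(v)$ this supremum is $\O((1+\omega)^2)$.

The Gaussian factors now make the regions $|t|>r/4\eps$ and $|s|>r/2\eps$ negligible. In the region that remains both cutoffs equal $1$, and $\sqrt{2\pi}\,\sigma\mathcal N^2=1+\O(e^{-\gamma/(\eps\sigma)^2})$. Up to negligible terms,
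\begin{equation}
\omega N_f=2\int_{|t|\le r/4\eps}\frac{e^{-t^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}\,\d t
\int_{|s|\le r/2\eps}e^{-s^2/8\sigma^2}e^{-i\omega s}\,W\,\d s.
\label{core}
\end{equation}

\head{Comparison with the local Gibbs correlator}
Fix $t$, and put
\[
R(s)=W-W_{\lambda(t)}(s),\qquad\beta=\frac{2\pi}{\lambda(t)},\qquad d=\frac{\beta}{2(1+\omega)}.
\]
Note that $d\ge\gamma\eps$ by (\ref{gauss}). On the rectangle $|{\rm Re}\,s|\le r/2\eps$, $-(\beta-d)\le{\rm Im}\,s\le0$, we claim that $R$ is analytic and
\begin{equation}
|R(s)|\le\frac{C\eps^2}{|s+i\beta|^3}.
\label{R}
\end{equation}
To see this, use (\ref{clock}) and (\ref{taylor}), and bound the derivative of $\sinh^{-2}(\,\cdot\,/2)$ along the segment from $\lambda(t)s$ to $z$. There are three cases.
\begin{itemize}
\item Near $s=0$ the derivative is $\O(|s|^{-3})$. The poles cancel and $R=\O(\eps^2)$.
\item For other bounded $s$ the segment has length $\O(\eps^2)\ll d$. It stays at distance at least $\gamma|s+i\beta|$ from the poles $2\pi i\mathbb Z$, which gives (\ref{R}).
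\item For large $|s|$ both ends of the segment have real parts of the same sign and of size at least $\gamma|s|$. Thus $R=\O(\eps^2|s|^3e^{-\gamma|s|})$.
\end{itemize}
In the contribution of $R$ to (\ref{core}), move the $s$ contour down to ${\rm Im}\,s=-(\beta-d)$. The vertical sides are negligible. By (\ref{R}), the horizontal side contributes at most
\begin{equation}
C\eps^2d^{-2}e^{-(\beta-d)\omega}\le C\eps^2(1+\omega)^2e^{-\beta\omega}\le C\delta^2\,P(\lambda(t),\omega).
\end{equation}
In the contribution of $W_{\lambda(t)}$, extend the $s$ integral to the whole line at negligible cost and use (\ref{Wth}). The result is
\begin{equation}
\omega N_f=\mathbb E'\big[P(\lambda(t),k)\big]+\O(\delta^2)\,\mathbb E'\big[P(\lambda(t),\omega)\big]+\O(\delta^2B(\omega)).
\label{avg}
\end{equation}
Here $t=\sigma\xi$ and $k=\omega+\zeta/(2\sigma)$, where $\xi$ and $\zeta$ are independent standard normal variables. The symbol $\mathbb E'$ is their expectation with the region $|t|>r/4\eps$ omitted. The packet thus averages a Planck spectrum with local temperature $\lambda(t)/2\pi$.

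\head{Averaging over the packet}
Let $\nu=\sigma^{-1}+\delta\le2$ and $\Xi=1+|\xi|+|\zeta|$, and note that $\eps(1+\omega)=\delta/\sigma\le\nu^2$. Consider
\begin{equation}
\Psi=\ln\frac{P(\lambda(t),k)}{B(\omega)}=\ln\lambda+\ln B(k/\lambda)-\ln B(\omega).
\end{equation}
By (\ref{lambda}), $\lambda-1=\O(\eps+\eps\sigma|\xi|)$, and more precisely $\lambda-1=\eps\sigma\xi+\O(\eps+\eps^2\sigma^2\xi^2)$. Therefore $k/\lambda-\omega=\O(\nu\Xi)$, and more precisely
\begin{equation}
\frac k\lambda-\omega=\frac{\zeta}{2\sigma}-\omega\eps\sigma\xi+\O(\nu^2\Xi^2).
\end{equation}
Since $\ln B$ has bounded first and second derivatives, $|\Psi|\le C\nu\Xi$, and $\Psi$ equals a linear form in $(\xi,\zeta)$ plus $\O(\nu^2\Xi^2)$. The linear form averages to zero. Using $|e^\Psi-1-\Psi|\le\Psi^2e^{|\Psi|}$ we get $\mathbb E'[e^\Psi]=1+\O(\nu^2)$.

The same estimate with $\zeta=0$ gives $\mathbb E'[P(\lambda(t),\omega)]=\O(B(\omega))$. Since $B(\omega)=\omega n(\omega)$, equation (\ref{avg}) now yields (\ref{upper}). This completes the proof of Theorem 1.

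\section{Correlations and the duration of thermality}

Occupation numbers test one mode at a time. We now allow every measurement that can be made in the window $I=(-L/2,L/2)$, including coincidence counts of any order.

The field may be any unitary, diffeomorphism-covariant chiral conformal field theory (a conformal net) of central charge $c$. The field $J$ above has $c=1$. Let $\mathcal A(I)$ be the von Neumann algebra of observables in $I$. The Hawking state $\rho$ on $\mathcal A(I)$ is the vacuum pulled back by $p$. The Gibbs state $\rho_\theta$, of temperature $\theta/2\pi$, is the vacuum pulled back by $-e^{-\theta u}$. Both are faithful and normal. The energy flux is~\cite{fd}
\begin{equation}
\rho(T(u))=\frac{c}{48\pi}\,Q(u),\qquad Q=\kappa^2+2\dot\kappa.
\label{flux}
\end{equation}
The trace distance $D(\rho,\rho_\theta)=\frac12\|\rho-\rho_\theta\|$ is the largest difference between the probabilities that the two states assign to any outcome. Define
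\begin{equation}
D_L=\inf_{\theta>0}D(\rho,\rho_\theta).
\end{equation}

\head{Theorem 2}
\emph{Assume (\ref{slow}). As $\eps\to0$, uniformly over $0<L\le2r/(\eps\kappa_*)$,}
\begin{equation}
D_L=\erf\sqrt{\frac{c\,\dot\kappa_*^2\,L^3}{1152\,\kappa_*}}+o(1).
\label{T2}
\end{equation}

\bigskip\noindent
Equivalently, $D_L=\erf[(L/L_*)^{3/2}]+o(1)$, with $L_*$ as in (\ref{Lstar}). For a Schwarzschild black hole, in Planck units,
\begin{equation}
L_*=\left(\frac{4608}{c\,\alpha^2}\right)^{1/3}m^{7/3}.
\end{equation}
The plan is to bound the relative entropy, and then to show that a single calorimetric measurement asymptotically exhausts it. The problem then reduces to distinguishing two Gaussians, in the manner of Le Cam's local asymptotic normality~\cite{lecam} and its quantum version~\cite{gk}.

\head{Two published results}
Write $S(\cdot\|\cdot)$ for Araki's relative entropy.
\begin{enumerate}
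\item
(Hollands~\cite{hollands}; Panebianco~\cite[Theorem 6]{pan}.) Let $\eta$ be a smooth orientation-preserving diffeomorphism of the compactified line, fixing $\infty$ with unit derivative there. On the half-line $x>0$, the entropy of the vacuum pulled back by $\eta$, relative to the vacuum, is
\begin{equation}
S=\frac c{24}\int_0^\infty x\,\big(\eta''/\eta'\big)^2\,\d x.
\label{HP}
\end{equation}
This is stated for the algebra generated by $T$, but it holds equally on the full local algebra. By the Bisognano--Wichmann property and Takesaki's theorem, the projection onto the Virasoro vacuum subspace implements a conditional expectation from the full algebra onto the smaller one. Both states are vectors in that subspace. They are therefore invariant under the expectation, and the two relative entropies agree.
\item
(Faulkner, Hollands, Swingle, and Wang~\cite[Theorem 2]{fhsw}.) Suppose that a finite relative entropy $S_{\mathcal A}$ between two normal states drops to $S_{\mathcal B}$ on a von Neumann subalgebra $\mathcal B\subset\mathcal A$. Then a single channel recovers both states from their restrictions, each to within trace distance $(1-e^{-(S_{\mathcal A}-S_{\mathcal B})})^{1/2}$. Since channels do not increase trace distance, the distances between the two states satisfy
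\begin{equation}
D_{\mathcal A}\le D_{\mathcal B}+2\sqrt{S_{\mathcal A}-S_{\mathcal B}}.
\label{rec}
\end{equation}
\end{enumerate}

\head{An entropy bound}
This step needs no adiabatic assumption. Let $p$ be smooth with $\dot p>0$ on any interval $[a,b]$, and suppose $Q\ge\theta_-^2$ there, with $\theta_-\ge0$. We show that on this interval
\begin{equation}
S(\rho\|\rho_\theta)\le\frac{c}{24\,\theta\,(\theta+\theta_-)^2}\int_a^b\big(Q-\theta^2\big)^2\,\d u.
\label{S}
\end{equation}
Put $q=-e^{-\theta u}$. The vacuum is M\"obius invariant, so we may replace $q$ and $p$ by
\begin{equation}
X=\frac{q(u)-q(a)}{q(b)-q(u)},\qquad Y=A\,\frac{p(u)-p(a)}{p(b)-p(u)}.
\end{equation}
Choose $A>0$ so that $Y/X\to1$ as $u\to b$. Then $\eta=Y\circ X^{-1}$ extends to a diffeomorphism to which (\ref{HP}) applies. With $y=\ddot Y/\dot Y$, $y_0=\ddot X/\dot X$, and $h=y-y_0$, it gives
\begin{equation}
S(\rho\|\rho_\theta)=\frac c{24}\int_a^b\frac{X}{\dot X}\,h^2\,\d u.
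\label{Sh}
\end{equation}
Explicitly,
\begin{equation}
y=-\kappa+\frac{2\dot p}{p(b)-p},\qquad y_0=\theta\coth\frac{\theta(b-u)}2\ge\theta.
\end{equation}
Both equal $2/(b-u)+\O(b-u)$ near $b$, so $h=\O(b-u)$. Direct differentiation gives
\begin{equation}
y^2-2\dot y=Q,\qquad y_0^2-2\dot y_0=\theta^2.
\label{riccati}
\end{equation}
The constant $\theta_-$ is a supersolution of $\dot y=(y^2-Q)/2$. If $y$ were ever below $\theta_-$ it could never later exceed $\theta_-$, contradicting its divergence at $b$. So $y\ge\theta_-$.

Subtract the equations (\ref{riccati}), multiply by $h$, and integrate:
\begin{equation}
h(a)^2+\int_a^b(y+y_0)\,h^2\,\d u=\int_a^b(Q-\theta^2)\,h\,\d u.
\end{equation}
By Cauchy--Schwarz, $(\theta+\theta_-)\|h\|_2\le\|Q-\theta^2\|_2$. Finally, $\dot X-\theta X$ is positive at $a$ and is increasing because $y_0\ge\theta$. Hence $X/\dot X\le1/\theta$, and (\ref{Sh}) gives (\ref{S}).

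Now return to $\kappa_*=1$, and let $\eps\to0$ with
\begin{equation}
\mu=\tfrac1{12}\sqrt{c\,\eps^2L^3}
\end{equation}
held fixed and positive. Then $L\to\infty$ and $\eps L\to0$. On $I$ we have $Q=1+2\eps u+\O(\eps+\eps^2u^2)$. So we may take $\theta_-\to1$, and $\int_I(Q-1)^2\d u=\eps^2L^3/3+o(1)$. Thus
\begin{equation}
\limsup S(\rho\|\rho_1)\le\frac{c\,\eps^2L^3}{288}=\frac{\mu^2}2.
\label{Slim}
\end{equation}

\head{A calorimetric measurement}
Let $G$ be real, smooth, odd, and compactly supported in $(-\frac12,\frac12)$, with $\int G^2\d x=1$ and $\int xG\,\d x>0$. The observable
\begin{equation}
Z=\pi\sqrt{\frac{48}{cL}}\int G(u/L)\,T(u)\,\d u
\end{equation}
compares the energy arriving late with the energy arriving early. Its spectral projections belong to $\mathcal A(I)$. Its mean is zero in every Gibbs state, while (\ref{flux}) gives
\begin{equation}
\rho(Z)\to\mu_G\equiv\mu\sqrt{12}\int xG(x)\,\d x.
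\end{equation}
We have $\mu_G\le\mu$, and $\mu_G\to\mu$ as $G\to\sqrt{12}\,x$ in $L^2(-\frac12,\frac12)$. We claim that, in distribution,
\begin{equation}
Z\to{\rm Normal}(0,1)\ \hbox{ in }\rho_\theta\hbox{ whenever }\theta\to1,
\qquad
Z\to{\rm Normal}(\mu_G,1)\ \hbox{ in }\rho.
\label{CLT}
\end{equation}

By the conformal Ward identity, the connected correlators of $T$ are universal and linear in $c$~\cite{ffr}. They are therefore $c$ times those of $:\!J^2\!:$, which Wick's theorem expresses as sums over single loops. For a real test function $g$, the variance of $T(g)=\int gT\,\d u$ in $\rho_\theta$ follows from the Fourier transform of $2cW_\theta^2$:
\begin{equation}
{\rm Var}_\theta\,T(g)=\frac{c}{48\pi^2}\int(k^2+\theta^2)\,P(\theta,k)\,|\hat g(k)|^2\,\d k.
\label{var}
\end{equation}
Since $P(\theta,0)=\theta/2\pi$, the variance of $Z$ tends to $1$ when $L\to\infty$ and $\theta\to1$.

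The $j$th cumulant, for $j\ge3$, is a fixed finite linear combination of integrals
\begin{equation}
\int\prod_{i=1}^jP(\theta,\pm k_i)\,\hat g(k_i-k_{i+1})\,\d k_i,\qquad k_{j+1}=k_1.
\end{equation}
Both signs occur in each product, because a closed loop must both ascend and descend in operator order. For $\frac12\le\theta\le2$ we have $P(\theta,k)\le C(1+|k|)e^{-\pi\max(k,0)}$. Hold the differences $k_i-k_{i+1}$ fixed, and put $\Lambda=1+\sum_{i<j}|k_i-k_{i+1}|$. When $|k_1|>2\Lambda$, all the $k_i$ have the same sign and exceed $|k_1|/2$ in size, so one factor of $P$ is exponentially small. The $k_1$ integral of the product of the $P$'s is therefore at most $C_j\Lambda^{j+1}$, and the cumulant is bounded by
\begin{equation}
C_j\,\sup|\hat g|\;\left(\int(1+|k|)^{j+1}|\hat g(k)|\,\d k\right)^{j-1}.
\label{cum}
\end{equation}
For $g=L^{-1/2}G(\cdot/L)$ this is $\O(L^{1-j/2})$, which tends to zero. All moments converge to Gaussian moments, and this proves the first half of (\ref{CLT}).

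For the second half, recall that $\rho$ is exactly $\rho_1$ in the coordinate $\tau$. The fluctuations of $T(g)$ in $\rho$ are thus those of $T(\tilde g)$ in $\rho_1$, where $\tilde g(\tau(u))=\lambda(u)g(u)$. By (\ref{lambda}) and $\eps L\to0$, the map $x\mapsto\tau(Lx)/L$ tends to the identity on $[-\frac12,\frac12]$ together with all its derivatives. Hence $\tilde g=L^{-1/2}G_L(\cdot/L)$, where $G_L\to G$ with all derivatives and with uniformly bounded support. Equations (\ref{var}) and (\ref{cum}) apply as before, which completes the proof of (\ref{CLT}).

\head{No Gibbs state is closer}
Let $\theta$ depend on $\eps$ in any way, and pass to a subsequence on which it converges in $[0,\infty]$. If the limit is $1$, then (\ref{CLT}) applied to the event $Z>\mu_G/2$ gives
\begin{equation}
\liminf D(\rho,\rho_\theta)\ge\erf\frac{\mu_G}{2\sqrt2}.
\end{equation}
Otherwise, measure the mean flux $L^{-1}\int G_0(u/L)T(u)\,\d u$, where $G_0$ is a fixed test function in $(-\frac12,\frac12)$ with unit integral. Its means in the two states eventually differ by at least $\gamma(1+\theta^2)$, with $\gamma$ depending on the subsequence. By (\ref{var}) and the change of variable above, both variances are $\O((1+\theta^3)/L)$. Chebyshev's inequality then gives $D(\rho,\rho_\theta)\to1$. Letting $\mu_G\to\mu$, we conclude that
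\begin{equation}
\liminf D_L\ge\erf\frac{\mu}{2\sqrt2}.
\end{equation}

\head{No measurement does better}
Divide the real line into finitely many intervals, and let $\mathcal B$ be generated by the corresponding spectral projections of $Z$. By (\ref{CLT}), the restrictions of $\rho$ and $\rho_1$ to $\mathcal B$ converge to binned versions of ${\rm Normal}(\mu_G,1)$ and ${\rm Normal}(0,1)$. Hence $\lim D_{\mathcal B}\le\erf(\mu/2\sqrt2)$.

Likewise $S_{\mathcal B}$ converges to the relative entropy of the binned Gaussians, which approaches $\mu_G^2/2$ as the bins are refined. By (\ref{Slim}), a suitable choice of $G$ and of the bins makes $\limsup(S_{\mathcal A}-S_{\mathcal B})$ as small as we please. Then (\ref{rec}) gives
\begin{equation}
\limsup D_L\le\limsup D(\rho,\rho_1)\le\erf\frac{\mu}{2\sqrt2}.
\end{equation}
Since $\mu^2/8=c\,\eps^2L^3/1152$, this proves (\ref{T2}) at each fixed $\mu$.

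Finally, $D_L$ lies in $[0,1]$ and is nondecreasing in $L$, while the limit increases continuously from $0$ to $1$. Pointwise convergence of such functions is uniform. This completes the proof of Theorem 2.

\section{Discussion}

The scale $\sqrt{\dot\kappa}$ limits the exponential approximation to $p(u)$, but the radiation stays thermal well beyond it. With $\eps=\dot\kappa/\kappa^2$, three time scales should be kept apart.
\begin{itemize}
\item At $\kappa L\sim\eps^{-1/2}$, or $L\sim m^2$, a single exponential stops fitting the ray-tracing map. The state is still close to equilibrium: (\ref{S}) and Pinsker's inequality $D\le\sqrt{S/2}$ give $D_L=\O(\eps^{1/4})$.
\item At $\kappa L\sim\eps^{-2/3}$, or $L\sim m^{7/3}$, the state as a whole becomes distinguishable from every Gibbs state. An asymptotically optimal test is to look for a linear trend in the luminosity.
\item At $\kappa L\sim\eps^{-1}$, or $L\sim m^3$, single wave packets of that duration depart from the Planck law at the instantaneous temperature.
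\end{itemize}

By (\ref{T1a}), the departure from the Planck law is always an excess. The adiabatic correction therefore cannot be represented by a suppression factor between $0$ and $1$, as was proposed in~\cite{visser}. Greybody factors do suppress the flux, and nothing here alters that.

Flanagan~\cite{flanagan} found order-unity corrections to Hawking radiation at the same time scale $m^{7/3}$. His mechanism is the random recoil of the black hole, which is absent from the present model. Theorem 2 shows that the drift in temperature produces this scale by itself.

Both theorems concern a prescribed geometry without back-scattering. We have not shown that the constant $1152$ survives in a four-dimensional calculation with a time-dependent potential barrier, and we would not expect it to. Nor do the results decide whether evaporation is unitary, since they place no restriction on correlations with radiation outside the window. Within the model and inside a window $L\ll L_*$, however, no measurement can reveal correlations beyond those of a Gibbs state, whether or not an event horizon ever forms.

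\end{document}
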